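# A short proof of the Kaplan–Zhuo theorem on Bayesian inequality tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan and Zhuo showed how the shape of a null hypothesis governs the frequentist size of the test that rejects when the posterior probability of the null is at most α. We give a short proof. The posterior probability and the rejection probability come from the same convolution operator, applied twice. Both strict inequalities in the theorem then reduce to the fact that two nonempty open sets covering $\mathbb R^d$ must meet. The proof removes the original continuity hypothesis on the posterior. It also replaces five examples by one null hypothesis whose test takes every size in $(0,1)$ as the variance varies.

## 1. The theorem

The observation $X$ and the parameter $\theta$ lie in a Banach space $E$. Write $P_\theta$ for the law of $X$, and $\Pi_x$ for the posterior given $X=x$. A draw from the posterior is denoted by $\vartheta$. As in [4], the sets and maps that appear are taken to be measurable. Lebesgue measure is $\lambda$.

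Fix $\alpha\in(0,1)$. The Bayesian test of a null hypothesis $S\subseteq E$ has rejection probability
$$\beta_S(\theta)=P_\theta\bigl(\Pi_X(S)\le\alpha\bigr),$$
and its *size* is $\sup_{\theta\in S}\beta_S(\theta)$. The null of interest is $\Theta_0$, and we write $\beta=\beta_{\Theta_0}$.

The standing assumption is Assumption 1 of [4].

**(A)** The functional $\phi$ on $E$ is continuous and linear. The distribution function $F$ is continuous, has support $\mathbb R$, and satisfies $F(-t)=1-F(t)$. For all $\theta$ and $x$, both $\phi(X)-\phi(\theta)$ under $P_\theta$ and $\phi(\vartheta)-\phi(x)$ under $\Pi_x$ have distribution function $F$.

The strict inequalities use a second assumption from [4], where $T$ and $\ell$ are called $\phi_2$ and $\phi_3$.

**(B)** We have $\phi=\ell\circ T$ for a map $T:E\to\mathbb R^d$ and a linear $\ell:\mathbb R^d\to\mathbb R$. There is a random vector $Z$ with a strictly positive density $f$ on $\mathbb R^d$ such that, for all $\theta$ and $x$, both $T(X)-T(\theta)$ under $P_\theta$ and $T(\vartheta)-T(x)$ under $\Pi_x$ have the law of $Z$.

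Fix $c\in\mathbb R$. Put $L=\{\phi=c\}\subset E$ and, under (B), $H=\{\ell\le c\}\subset\mathbb R^d$.

**Theorem** (Kaplan–Zhuo [4, Theorem 1], slightly strengthened). *Assume* (A).

**(i)** *If $\Theta_0=\{\phi\le c\}$, then $\beta=\alpha$ on $L$ and the size is $\alpha$.*

**(ii)** *If $\Theta_0\subseteq\{\phi\le c\}$ and $\overline{\Theta_0}$ meets $L$, then the size is at least $\alpha$.*

**(iii)** *In the situation of* (ii), *assume* (B), *let $\Phi=T(\Theta_0)$, and suppose $\lambda(H\setminus\Phi)>0$. Then $\beta>\alpha$ on $L$. The size exceeds $\alpha$ if $T$ is continuous, or if $\Theta_0$ itself meets $L$.*

**(iv)** *If $\Theta_0$ lies in no half-space, the size may be above, equal to, or below $\alpha$, and may depend on $F$. In fact, for*
$$\Theta_0=\{\phi=0\}\cup\{|\phi|\ge1\},\qquad F=\mathrm N(0,\sigma^2),$$
*every $s\in(0,1)$ is the size for some $\sigma>0$.*

**(v)** *Suppose $\Theta_0\supseteq\{\phi\le c\}$. Assume* (B), *let $\Phi=\mathbb R^d\setminus T(E\setminus\Theta_0)$, and suppose $\lambda(\Phi\setminus H)>0$. Then $\beta<\alpha$ on $L$.*

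**(vi)** *(Support points.) Let $E=\mathbb R^d$ and let $T$ be the identity. Let $\psi$ be a nonzero linear functional with $\psi(Z)$ symmetric about $0$, let $\theta^*\in\mathbb R^d$, and put $H'=\{\psi\le\psi(\theta^*)\}$.*

- *In the situation of* (iii), *if $\theta^*$ maximizes $\psi$ over $\overline{\Theta_0}$, then $\beta(\theta^*)>\alpha$.*
- *In the situation of* (v), *if $\theta^*$ minimizes $\psi$ over $\overline{E\setminus\Theta_0}$, then $\beta(\theta^*)<\alpha$. The only exception is when $\Theta_0$ equals $H'$ up to a null set, and then $\beta(\theta^*)=\alpha$.*

Part (vi) collects the last sentences of parts (iii) and (v) of the original.

Three provisos written out here are tacit in [4]. The continuity of $T$ underlies the passage to the closure in their proof. The symmetry of $\psi(Z)$ is automatic under the flat prior that they take to be implicit (§3.2.1). The exception in (vi) does not arise when the hypotheses are imposed on the supporting functional, which is how they treat support points (§4.1). The appendix shows that the statement becomes false if any of the three is omitted.

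## 2. Previous work and what is new

The one-dimensional case of (i) is classical; see Casella and Berger [1]. Efron and Tibshirani [2] described the effect of boundary curvature asymptotically, and Kline [5] treated orthants in the Gaussian model. The general theorem is due to Kaplan and Zhuo [4]. I know of no other proof of the whole statement.

The shortest related argument I know is Martin's [6, Proposition 1]. In the finite-dimensional Gaussian model, he compares a set with a supporting half-space. This shows that its posterior probability $V$ is strictly less than a uniform variable $U$.

That suffices for his purpose, but $V<U$ alone does not give $P(V\le\alpha)>\alpha$ at a *prescribed* $\alpha$. For example, let $V=U/2$ when $U\le\alpha$, and $V=(U+\alpha)/2$ otherwise. Then $V<U$ almost surely, yet $P(V\le\alpha)=\alpha$. His proposition also does not treat limit points outside the null, the Banach space setting, or (iv).

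We keep the comparison with a half-space used in [4] and [6]. The simplifications are as follows.

| Step | Proof in [4] | Proof here |
|---|---|---|
| (i), (ii) | Probability integral transform, then a limit computation | One formula |
| Strictness in (iii) | Choose a point on the critical hyperplane, split its posterior mass, build a small ball, cut the ball by the hyperplane, and compare three rejection regions | Two nonempty open sets covering $\mathbb R^d$ meet |
| (v) | Repeat that argument with the inequalities reversed | The same lemma |
| Continuity | Assumed for the posterior (hypothesis (c)), and used without proof for $\beta$ | One estimate; neither (c) nor continuity of $\beta$ is needed |
| (iv) | Five examples, including singular bivariate normals and a simulation study | One scalar example, solved exactly |

The only analytic input is the continuity of translation in $L^1$: for $f\in L^1(\mathbb R^d)$, we have $\|f(\cdot-h)-f\|_1\to0$ as $h\to0$ [3, Proposition 8.5]. This is clear for continuous $f$ with compact support, and follows in general by density.

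## 3. Proof

### Half-spaces: (i) and (ii)

A smaller null has smaller posterior probability, so
$$S\subseteq S'\quad\Longrightarrow\quad\beta_S\ge\beta_{S'}.\tag{1}$$

Let $z=F^{-1}(\alpha)$. The half-space $\{\phi\le c\}$ has posterior probability $F(c-\phi(x))$, so its test rejects exactly when $c-\phi(X)\le z$. By symmetry, $\phi(\theta)-\phi(X)$ has distribution function $F$ under $P_\theta$. Hence
$$b(\theta):=\beta_{\{\phi\le c\}}(\theta)=F\bigl(z+\phi(\theta)-c\bigr).\tag{2}$$
This equals $\alpha$ on $L$ and is at most $\alpha$ on $\{\phi\le c\}$, which proves (i).

In (ii), we have $\beta\ge b$ by (1). Since $b$ is continuous, the size is at least $\sup_{\Theta_0}b=\sup_{\overline{\Theta_0}}b=\alpha$.

### Strict inequalities: (iii) and (v)

For a measurable set $A\subseteq\mathbb R^d$, define
$$K_A(y)=P(y+Z\in A)=\int_A f(t-y)\,dt.$$
This function is continuous, because
$$|K_A(y+h)-K_A(y)|\le\|f(\cdot-h)-f\|_1 .$$
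Write $A\prec B$ if $A\subseteq B$ and $\lambda(B\setminus A)>0$. Since $f>0$,
$$A\prec B\quad\Longrightarrow\quad K_A<K_B\ \text{ everywhere}.\tag{3}$$

Put $R(A)=\{K_A\le\alpha\}$. By (B), the null $T^{-1}(A)$ has posterior probability $K_A(T(x))$, so its test rejects exactly when $T(X)\in R(A)$. By (B) again,
$$\beta_{T^{-1}(A)}=K_{R(A)}\circ T.\tag{4}$$

**Lemma.** *Suppose $A\prec B$, and one of $K_A,K_B$ takes values both below and above $\alpha$. Then $K_{R(A)}>K_{R(B)}$ everywhere.*

*Proof.* By (3), $K_A<K_B$. Hence $R(B)\subseteq R(A)$, and the open sets $\{K_A<\alpha\}$ and $\{K_B>\alpha\}$ are nonempty and cover $\mathbb R^d$. Since $\mathbb R^d$ is connected, they meet. Their intersection is a nonempty open subset of $R(A)\setminus R(B)$, so $R(B)\prec R(A)$. Apply (3) again. ∎

The lemma applies whenever $A\prec B$ and one of the two sets is $H$. Indeed, $T^{-1}(H)=\{\phi\le c\}$, so $K_H(T(x))=F(c-\phi(x))$. This takes every value in $(0,1)$, because (A) forces $\phi\ne0$.

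In (iii), we have $\Theta_0\subseteq T^{-1}(\Phi)$ and $\Phi\prec H$. So (1), (4) and the lemma give
$$\beta\ \ge\ K_{R(\Phi)}\circ T\ >\ K_{R(H)}\circ T\ =\ b.$$
In (v), we have $\Theta_0\supseteq T^{-1}(\Phi)$ and $H\prec\Phi$, so
$$\beta\ \le\ K_{R(\Phi)}\circ T\ <\ K_{R(H)}\circ T\ =\ b.$$
Since $b=\alpha$ on $L$, both claims about rejection probabilities follow.

This also proves the size claim in (iii) when $\Theta_0$ meets $L$. If instead $T$ is continuous, then so is $K_{R(\Phi)}\circ T$. The size is then at least the supremum of this function over $\overline{\Theta_0}$, which exceeds $\alpha$ because $\overline{\Theta_0}$ meets $L$.

### Every size occurs: (iv)

The set $\Theta_0=\{\phi=0\}\cup\{|\phi|\ge1\}$ has convex hull $E$, so it lies in no half-space.

Let $\xi$ be standard normal with density $n$, and put $G_a(t)=P(|t+\xi|\le a)$ for $a>0$. This function is even. It is strictly decreasing in $|t|$, because $G_a'(t)=n(a+t)-n(a-t)<0$ for $t>0$.

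Given $s\in(0,1)$, choose $k>0$ with $G_k(0)=s$. Then choose $a>0$ with $G_a(k)=1-\alpha$, and set $\sigma=1/a$. The hyperplane $\{\phi=0\}$ has posterior probability zero, so
$$\Pi_x(\Theta_0)=1-G_a(a\phi(x)).$$
Thus the test rejects exactly when $|a\phi(X)|\le k$, and $\beta(\theta)=G_k(a\phi(\theta))$. The maximum is $G_k(0)=s$, attained at $0\in\Theta_0$.

(This is the classical Gaussian equivalence-testing problem, with a hyperplane added to the null. The device of adding a set of posterior probability zero appears in the examples of [4].)

### Support points: (vi)

Since $Z$ has a positive density, $\psi(Z)$ has a continuous distribution function with support $\mathbb R$. It is symmetric by assumption. So $\psi$ satisfies (A), and we may use $(\psi,\psi(\theta^*))$ in place of $(\phi,c)$.

In the first case, $\overline{\Theta_0}\subseteq H\cap H'$. If $H'\not\subseteq H$, then $\lambda(H'\setminus H)>0$. If $H'\subseteq H$, then $H'=H$, because $H'$ contains a point of $L$. Either way $\lambda(H'\setminus\Theta_0)>0$, and (iii) gives $\beta(\theta^*)>\alpha$.

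In the second case, $\Theta_0$ contains the interior of $H'$. Adding the boundary of $H'$ to $\Theta_0$ does not change the test. If $\lambda(\Theta_0\setminus H')>0$, then (v) gives $\beta(\theta^*)<\alpha$. Otherwise the test is that of $H'$, and (i) gives $\beta(\theta^*)=\alpha$.

This completes the proof of the theorem. ∎

## Appendix. The three provisos cannot be dropped

Nothing here is used in the proof.

**1. The exception in (vi).** Take $E=\mathbb R$, $\phi$ the identity, $Z$ standard normal, $c=0$ and $\Theta_0=(-\infty,1]$. The hypotheses of (v) hold. But at the support point $1$ of the closed complement, $\beta(1)=\alpha$ by (i).

**2. Symmetry of $\psi(Z)$.** Let $\xi_1,\xi_2$ be independent standard normal variables with distribution function $N$, and let $Z=(\xi_1,\xi_2-1)$. On $E=\mathbb R^2$, let $X\sim\theta+Z$ and $\vartheta\sim x+Z$. This is the posterior for the improper prior $e^{-2\theta_2}\,d\theta$.

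The quadrant $\Theta_0=\{\theta_1\le0,\ \theta_2\le0\}$ satisfies the hypotheses of (iii) with $\phi(\theta)=\theta_1$ and $c=0$. However, at its support points $(-t,0)$,
$$\beta(-t,0)=P\bigl(N(t-\xi_1)\,N(2-\xi_2)\le\alpha\bigr)\ \longrightarrow\ N\bigl(N^{-1}(\alpha)-2\bigr)<\alpha\qquad(t\to\infty).$$

**3. Continuity of $T$ in the size claim.** Take $\alpha=1/2$, $E=\mathbb R\times\mathbb R^3$, $\phi(u,w)=u$ and $c=0$. Let $Z=(\zeta,\eta)$ with $\zeta$ and $\eta$ independent. Here $\eta$ is standard normal in $\mathbb R^3$, and $\zeta$ has a positive even density equal to $1/4$ on $[-1,1]$. Thus $F(t)=1/2+t/4$ for $|t|\le1$. Put
$$g(w)=\min(1,1/\|w\|),\qquad A=\{(u,w):u\le-g(w)\}.$$

By Newton's shell theorem, the mean of $1/\|\cdot\|$ over the sphere of radius $r$ about $w$ is $1/\max(r,\|w\|)$. Therefore $\mathbb E\,g(w+\eta)\le g(w)$. The function $K_A(u,w)=\mathbb E\,F(-u-g(w+\eta))$ is strictly decreasing in $u$, and
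$$K_A(-g(w),w)=\tfrac12+\tfrac14\bigl(g(w)-\mathbb E\,g(w+\eta)\bigr)\ge\tfrac12 .$$
So $K_A\ge1/2$ on $A$, with strict inequality off the null graph $u=-g(w)$. Hence $R(A)\cap A$ is null, and
$$K_{R(A)}\le1-K_A\le\tfrac12\quad\text{on }A.$$

Let $T$ exchange the point $(-1/m,\,me_1)\in A$ with $(-1/m,\,0)$ for each integer $m\ge1$, and fix all other points. Let $X\sim T(\theta)+Z$ and $\vartheta\sim T(x)+Z$. Since $T$ preserves $\phi$ and is the identity almost everywhere, (A) and (B) hold.

The null $\Theta_0=T^{-1}(A)$ lies in $\{\phi\le0\}$ and has the origin in its closure. Also $T(\Theta_0)=A\prec H$. Yet by (4) its size is at most $1/2=\alpha$.

## References

1. G. Casella and R. L. Berger, Reconciling Bayesian and frequentist evidence in the one-sided testing problem, *J. Amer. Statist. Assoc.* 82 (1987), 106–111.
2. B. Efron and R. Tibshirani, The problem of regions, *Ann. Statist.* 26 (1998), 1687–1718.
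3. G. B. Folland, *Real Analysis*, 2nd ed., Wiley, 1999.
4. D. M. Kaplan and L. Zhuo, Frequentist properties of Bayesian inequality tests, *J. Econometrics* 221 (2021), 312–336; arXiv:1607.00393.
5. B. Kline, The Bayesian and frequentist approaches to testing a one-sided hypothesis about a multivariate mean, *J. Statist. Plann. Inference* 141 (2011), 3131–3141.
6. R. Martin, Which statistical hypotheses are afflicted with false confidence?, arXiv:2404.16228 (2024).
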